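\documentclass[oneside]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title[Invariant hypersurfaces by counting equations]{Invariant Hypersurfaces in Positive Characteristic by Counting Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Pereira's theorem that, in characteristic $p>0$, a vector field $X$ on affine $n$-space with non-zero divergence leaves some algebraic hypersurface invariant. The point is that $\dv(gX)=0$ is a homogeneous linear system of $p^n-1$ equations in $p^n$ unknowns.
\end{abstract}

\maketitle

\section{Introduction}

By a theorem of Jouanolou \cite{J}, a very general foliation of degree at least two on the complex projective plane has no invariant algebraic curve. Pereira \cite{P} discovered that in positive characteristic invariant hypersurfaces are the rule. The purpose of this note is to give a simpler proof of his theorem, which we state in the following form.

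\begin{theorem}[Pereira]\label{main}
Let $k$ be any field of characteristic $p>0$, and let $X$ be a polynomial vector field on $\mathbb{A}^n_k$.
\begin{enumerate}
\item[(a)] If $\dv(X)\neq0$, then some algebraic hypersurface is invariant by $X$.
\item[(b)] Whatever the divergence of $X$, the reduced equation of every invariant hypersurface divides
$$
F=\det\bigl(X^{p^{i-1}}(x_j)\bigr)_{1\le i,j\le n}.
$$
\end{enumerate}
\end{theorem}

The proof of (a) in \cite{P} goes through $F$ and has two cases. If $F\ne0$, it uses the identity $X(F)=\dv(X)F$, obtained from a computation with Lie derivatives. If $F=0$, it quotes an integrability theorem from \cite{BN,MP}. Cerveau, Lins Neto, Loray, Pereira and Touzet later showed that integrable $1$-forms in positive characteristic have integrating factors \cite[Theorem 6.2]{CLLPT}, and deduced a version of (a) for foliations of codimension one. Their construction also rests on $p$-th powers of vector fields, as do the treatments in \cite{LPT} and \cite{M}.

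As in \cite{CLLPT}, we find the hypersurface among the factors of an integrating factor. The simplification is that we obtain the integrating factor by counting equations and unknowns (Lemma \ref{count}), an argument that we have not seen elsewhere. The resulting proof of (a) needs no iterates of $X$, no determinant identity, no integrability theorem and no division into cases. Part (b) is Cramer's rule.

The polynomial $F$ is zero exactly when $X$ has a first integral. This is the integrability theorem quoted in \cite{P}. Our proof of Theorem \ref{main} does not use it, but it tells us when (b) is informative, so we include a short proof at the end.

\section{Preliminaries}

Here we fix the notation and recall three standard facts. Throughout, $k$ is a field of characteristic $p>0$, $n\geq 1$, and
$$
R=k[x_1,\dots,x_n],\qquad S=k[x_1^p,\dots,x_n^p],\qquad \partial_i=\partial/\partial x_i .
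$$

\subsection{Vector fields and hypersurfaces}

A vector field on $\mathbb{A}^n_k$ is a $k$-derivation $X$ of $R$. Thus $X=\sum_i a_i\partial_i$, where $a_i=X(x_i)$. Its divergence is $\dv(X)=\sum_i\partial_i a_i$, and for $g\in R$ the product rule gives
\begin{equation}\label{product}
\dv(gX)=\sum_{i=1}^n\partial_i(a_ig)=X(g)+\dv(X)\,g .
\end{equation}

\begin{definition}
A non-constant $f\in R$ is a \emph{reduced equation} if $\gcd(f,\partial_1f,\dots,\partial_nf)=1$. The hypersurface that it defines is \emph{invariant} by $X$ if $f$ divides $X(f)$.
\end{definition}

Reduced thus means square-free over the algebraic closure of $k$, and simply square-free if $k$ is perfect. The definition excludes the elements of $S$, which are annihilated by every vector field.

\subsection{The subring $S$}\label{facts}

We use the following properties of characteristic $p$.
\begin{enumerate}
\item[(i)] A polynomial lies in $S$ if and only if all its partial derivatives vanish. In particular $S$ contains all $p$-th powers, and every vector field is $S$-linear.
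\item[(ii)] $R$ is a free $S$-module, with basis the $p^n$ monomials $x_1^{e_1}\cdots x_n^{e_n}$ with $0\le e_i\le p-1$.
\item[(iii)] If $X$ is a derivation, so is its iterate $X^p$.
\end{enumerate}
The first is checked on monomials, and the second is division of exponents by $p$. The third follows from Leibniz's formula for $X^p(uv)$, since $p$ divides $\binom pj$ for $0<j<p$.

\section{Integrating factors and invariant hypersurfaces}

In this section we produce a polynomial $g$ that divides $X(g)$, and we explain how to extract an invariant hypersurface from it.

\subsection{Existence of integrating factors}

\begin{lemma}\label{count}
For every vector field $X$ there is a non-zero $g\in R$ with $\dv(gX)=0$.
\end{lemma}

\begin{proof}
Each $\partial_i$ is $S$-linear, and sends a basis monomial either to zero or to a scalar multiple of a basis monomial of lower degree. Hence the $S$-linear map $g\mapsto\sum_i\partial_i(a_ig)$ takes its values in the $S$-span of the basis monomials other than $(x_1\cdots x_n)^{p-1}$. In coordinates, $\dv(gX)=0$ is therefore a system of $p^n-1$ homogeneous linear equations in $p^n$ unknowns over the domain $S$. It has a non-zero solution over the fraction field of $S$, and we clear denominators.
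\end{proof}

That $(x_1\cdots x_n)^{p-1}$ never occurs in a divergence is the classical fact behind Cartier's operator \cite{C} on forms of top degree. Linear algebra over $S$ is also a familiar tool; see \cite{SR} for its use in Darboux--Jouanolou integrability. For $n=2$ the statement of the lemma follows from \cite[Theorem 6.2]{CLLPT}, and for $F\neq0$ it follows from Pereira's identity, with $g=F^{p-1}$.

\subsection{Invariant factors}

The next lemma is the usual factorization argument of Darboux theory, with the care that characteristic $p$ requires.

\begin{lemma}\label{factor}
If $g\in R\setminus S$ divides $X(g)$, then some irreducible factor of $g$ is the reduced equation of a hypersurface invariant by $X$.
\end{lemma}

\begin{proof}
Since $S$ is a ring containing $k$, one of the prime powers $f^m$ in the factorization of $g$ lies outside $S$. Then $p\nmid m$ and $f\notin S$. Some $\partial_if$ is thus non-zero, and it has lower degree than the irreducible polynomial $f$, so $f$ is reduced. Write $g=f^mh$ with $f\nmid h$. As $f^m$ divides
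$$
X(g)=mf^{m-1}h\,X(f)+f^mX(h),
$$
the prime $f$ divides $mh\,X(f)$, and hence divides $X(f)$.
\end{proof}

\section{Proof of Theorem \ref{main}}

(a) Take $g$ from Lemma \ref{count}. By (\ref{product}),
$$
X(g)=-\dv(X)\,g\neq0 .
$$
So $g$ divides $X(g)$ and $g\notin S$, and Lemma \ref{factor} gives an invariant hypersurface.

\medskip

(b) Let $A$ be the matrix whose determinant is $F$, and let $\nabla f$ be the column of partial derivatives of a polynomial $f$. The operators $X^{p^i}$ are derivations by (iii), so
\begin{equation}\label{chain}
A\,\nabla f=\bigl(X(f),X^p(f),\dots,X^{p^{n-1}}(f)\bigr)^{t}.
\end{equation}
Suppose that $f$ is reduced and divides $X(f)$. Then $X$ preserves the ideal $(f)$, so $f$ divides every entry on the right. Multiplying by the adjugate of $A$, we see that $f$ divides $F\,\partial_jf$ for all $j$. Hence $f$ divides $F\cdot\gcd(f,\partial_1f,\dots,\partial_nf)=F$. \qed

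\bigskip

We now turn to the criterion announced in the Introduction. By a \emph{first integral} of $X$ we mean a polynomial $u\in R\setminus S$ with $X(u)=0$. The proof is the classical reduction of order for linear differential equations.

\begin{proposition}[{\cite[Theorem 2]{P}, after \cite{BN,MP}}]\label{integral}
The polynomial $F$ is zero if and only if $X$ has a first integral.
\end{proposition}

\begin{proof}
If $u$ is a first integral, then $\nabla u\ne0$, while $A\,\nabla u=0$ by (\ref{chain}). So $F=0$.

For the converse, extend $X$ to the fraction field $K$ of $R$, and let $C$ be the subfield that it annihilates. We claim that an operator $L=c_mX^m+\dots+c_1X+c_0$ on $K$, with $c_j\in K$ and $c_m\neq0$, satisfies $\dim_C\ker L\le m$. This is clear if $m=0$ or $\ker L=0$. Otherwise choose $w\neq0$ with $L(w)=0$. Leibniz's formula gives $L(wv)=\sum_{j=0}^m b_jX^j(v)$ for all $v\in K$, where $b_j\in K$, $b_m=c_mw\neq 0$ and $b_0=L(w)=0$. Hence the $C$-linear map $z\mapsto X(z/w)$, whose kernel is $Cw$, sends $\ker L$ into the kernel of $\sum_{j=1}^m b_jX^{j-1}$. The claim follows by induction on $m$.

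If $F=0$, the rows of $A$ are linearly dependent over $K$. Some non-trivial $K$-linear combination $L$ of $X,X^p,\dots,X^{p^{n-1}}$ then annihilates every $x_j$. Being a $k$-derivation, $L$ annihilates $K$, and the claim gives $[K:C]\le p^{n-1}$. On the other hand, $K$ has degree $p^n$ over the fraction field $K_0$ of $S$. So there are $a,b\in R$ with $a/b\in C\setminus K_0$, and $u=b^p\cdot(a/b)=ab^{p-1}$ is a first integral.
\end{proof}

\begin{remark}
When $F=0$, no non-zero polynomial $G$ can take its place in (b). Indeed, if $u$ is a first integral then so is $1+G^pu$, which is prime to $G$. Lemma \ref{factor} then gives an invariant hypersurface whose equation does not divide $G$.
\end{remark}

\begin{example}
The hypothesis in (a) cannot be dropped in any characteristic $p$. The planar vector field $X=\partial_1+x_1^{p-1}\partial_2$ has divergence zero, and $X^p=(p-1)!\,\partial_2=-\partial_2$. Thus $F=-1$, and by (b) no curve is invariant by $X$.
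\end{example}

\end{document}
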